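\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{counterexample}[thm]{Counterexample}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mt}{\mathbb{M}_2}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\cok}{cok}

\begin{document}

\title[A short proof of the freeness theorem]{A short proof of the freeness theorem for $\Rep(C_2)$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kronholm's freeness theorem, as corrected and extended by Hogle and May, says that a finite or finite type $\Rep(C_2)$-complex has free $RO(C_2)$-graded Bredon cohomology with coefficients in $\underline{\F_2}$. We give a short proof. We lift singular cohomology classes in the least possible weight, and use the forgetful long exact sequence to show that the lifts form a free basis. No structure or classification theorem is needed. The proof also identifies the only obstruction to freeness for an arbitrary $\Rep(C_2)$-complex.
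\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $C_2$ for the group with two elements. A $\Rep(C_2)$-complex is a $C_2$-space whose cells are disks in real representations. The freeness theorem says that if such a complex is finite, or more generally of finite type, then its $RO(C_2)$-graded Bredon cohomology with constant $\underline{\F_2}$-coefficients is a free module over $\Mt$, the cohomology of a point. The purpose of this paper is to prove the theorem directly from the description of $\Mt$ and the axioms for a cohomology theory.

Freeness theorems for complexes with even-dimensional cells go back to Lewis \cite{L} and Ferland \cite{F}. Kronholm \cite{K} found that for $C_2$ and $\underline{\F_2}$ no evenness assumption is necessary, and his theorem underlies the computations for equivariant Grassmannians of Dugger \cite{D} and Hogle \cite{H}. His argument had a gap. Hogle and May \cite{HM} gave the first complete proof, using May's structure theorem for finite $C_2$-CW complexes \cite{CM}, and went on to treat complexes of finite type. Dugger, Hazel and May \cite{DHM} later obtained the finite case from their classification of perfect complexes of $\underline{\F_2}$-modules.

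What makes the theorem delicate is that the free generators need not lie in the bidegrees of the cells. Attaching one cell can change the weights of many generators at once. We avoid following these changes by reading the weights off from the finished complex $X$. The images of the forgetful maps $H^{p,q}(X)\to H^p_{\sing}(X)$ grow with $q$, and so filter singular cohomology. We choose a basis adapted to this filtration and lift each element in the first weight where it appears. The lifts define a map from a free module to $H^{*,*}(X)$, and the element $\rho\in\Mt$ acts invertibly on its kernel and cokernel. On the other hand, every class of weight $-1$ is killed by a power of $\rho$. Hence the kernel and cokernel are zero.

The proof computes no differential of an attaching map and solves no extension problem. It uses neither a decomposition theorem nor the self-injectivity of $\Mt$. The finite type case takes one additional paragraph.

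\subsection{Organization}
Section \ref{prelim} fixes notation. Section \ref{tools} recalls the forgetful long exact sequence and records two vanishing ranges. In Section \ref{basis} we construct a free basis for any $C_2$-space satisfying three conditions. Two of these are checked for all $\Rep(C_2)$-complexes in Section \ref{cells}. The third is checked for finite and then for finite type complexes in Section \ref{main}, which proves the theorem. Section \ref{earlier} compares the argument with earlier ones and credits the ideas it borrows.

\section{Preliminaries}\label{prelim}

Our notation follows \cite{HM}. Let $\R^{p,q}$ be the sum of $p-q$ trivial lines and $q$ sign lines, with unit disk $D(\R^{p,q})$ and one-point compactification $S^{p,q}$. A bidegree $(p,q)$ has \textbf{topological dimension} $p$, \textbf{weight} $q$, and \textbf{fixed-set dimension} $p-q$.

\begin{defn}
A \textbf{$\Rep(C_2)$-complex} is a $C_2$-space $X$ that is the colimit of skeleta $X_0\subseteq X_1\subseteq\cdots$, where $X_0$ is discrete with trivial action and $X_a$ is formed by gluing cells $D(\R^{a,b})$, for various $0\le b\le a$, to $X_{a-1}$ along equivariant maps of their boundaries. It is \textbf{finite} if it has finitely many cells, and of \textbf{finite type} if for each $r$ only finitely many cells have fixed-set dimension $r$.
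\end{defn}

We put $X_a=\emptyset$ for $a<0$. The dimension of a cell means its topological dimension. The underlying space of $X$ is a CW complex with the same skeleta.

We write $H^{p,q}(-)$ for Bredon cohomology with coefficients in $\underline{\F_2}$, and $H^p_{\sing}(-)$ for the $\F_2$-cohomology of the underlying space. The theory $H^{*,*}$ is represented by a genuine $C_2$-ring spectrum with underlying spectrum $H\F_2$. It therefore has products, suspension isomorphisms, long exact sequences of pairs, the wedge axiom and the Milnor sequence; see \cite{M}. All modules are bigraded and all elements are homogeneous.

The one computation we take from the literature is the ring $\Mt=H^{*,*}(\pt)$, which goes back to Stong; see \cite[Section 2]{CM}. It has an $\F_2$-basis consisting of the elements
\[
\rho^j\tau^k\in\Mt^{\,j,\;j+k}
\qquad\text{and}\qquad
\frac{\theta}{\rho^j\tau^k}\in\Mt^{-j,\;-2-j-k}
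\qquad (j,k\ge0).
\]
The first family spans the \textbf{top cone}, the polynomial ring $\F_2[\rho,\tau]$. The second spans the \textbf{bottom cone}, on which $\rho$ and $\tau$ act by cancelling a factor of the denominator, or by zero if there is none to cancel. An element is \textbf{$\rho$-torsion} if some power of $\rho$ kills it. We will use the following features of $\Mt$, shown in Figure \ref{cones}.
\begin{itemize}
\item The top cone lies in the region $0\le p\le q$, and $\rho$ acts injectively on it.
\item The bottom cone lies in the region $p\le0$, $p-q\ge2$. Its elements are $\rho$-torsion and are divisible by $\rho$.
\item In particular, $\Mt$ is zero in weight $-1$.
\end{itemize}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.5]
\fill[gray!25] (0,3.5)--(0,0)--(3.5,3.5)--cycle;
\fill[gray!25] (0,-4.5)--(0,-2)--(-2.5,-4.5)--cycle;
\draw[gray,->] (-4,0)--(4.5,0) node[right,black] {\small $p$};
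\draw[gray,->] (0,-4.5)--(0,4) node[above,black] {\small $q$};
\draw[thick] (0,3.5)--(0,0)--(3.5,3.5);
\draw[thick] (0,-4.5)--(0,-2)--(-2.5,-4.5);
\draw[dashed] (-4,-1)--(4.5,-1) node[right] {\small $q=-1$};
\fill (0,0) circle(3pt);
\fill (0,1) circle(3pt) node[left] {$\tau$};
\fill (1,1) circle(3pt) node[right] {$\rho$};
\fill (0,-2) circle(3pt) node[right] {$\theta$};
\end{tikzpicture}
\caption{The two cones of $\Mt$ and the empty row between them.}\label{cones}
\end{figure}

For a $\Rep(C_2)$-complex $X$, the wedge axiom gives isomorphisms
\begin{equation}\label{layer}
H^{p,q}(X_a,X_{a-1})\cong\prod_{\text{cells }D(\R^{a,b})}\Mt^{\,p-a,\;q-b},
\end{equation}
compatible with the action of $\Mt$. The product runs over the $a$-dimensional cells.

\section{Computational tools}\label{tools}

Our main tool is the sequence obtained by smashing the cofiber sequence ${C_2}_+\to S^{0,0}\to S^{1,1}$ with a space and taking cohomology. It is due to Araki and Murayama \cite{AM}; see also \cite[Lemma 3.1]{CM}.

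\begin{lemma}[Forgetful long exact sequence]\label{les}
For a $C_2$-space $X$, and likewise for a pair, there is a natural exact sequence
\[
H^{p-1,q-1}(X)\xrightarrow{\rho}H^{p,q}(X)\xrightarrow{\psi}H^p_{\sing}(X)
\xrightarrow{\delta}H^{p,q-1}(X)\xrightarrow{\rho}H^{p+1,q}(X).
\]
The forgetful map $\psi$ is multiplicative, and $\psi(\tau)=1$.
\end{lemma}

Thus $\psi$ sends the powers of $\tau$ to $1$. It kills the other basis elements of $\Mt$, as these are multiples of $\rho$.

\begin{remark}\label{product}
Let $x\in H^{a,b}(X)$. The external product with $x$ is a map
\[
\tilde H^{*,*}(Y)\to\tilde H^{*+a,*+b}(Y\wedge X_+)
\]
that is natural in $Y$ and commutes with suspension. Applying it to ${C_2}_+\to S^{0,0}\to S^{1,1}$ gives a map from the forgetful sequence of a point to that of $X$. This map is multiplication by $x$ on the equivariant terms and by $\psi(x)$ on the singular terms.
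\end{remark}

The shape of the two cones gives two vanishing ranges.

\begin{lemma}\label{vanishing}
Let $X$ be a $\Rep(C_2)$-complex.
\begin{enumerate}
\item[(a)] If $q<0$, then $H^{p,q}(X_{p-1})=0$.
\item[(b)] If every cell of dimension greater than $p$ has fixed-set dimension at least $p-q-1$, then $H^{p,q}(X,X_p)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a cell $D(\R^{a,b})$ with $a<p$, the bidegree $(p-a,q-b)$ has positive topological dimension and negative weight, so it misses both cones. Now use \eqref{layer} and the long exact sequences of the skeleta.

(b) For a cell $D(\R^{a,b})$ with $a>p$, and for any $p'\le p$, the bidegree $(p'-a,q-b)$ has negative topological dimension and fixed-set dimension at most $1$. It again misses both cones, so $H^{p',q}(X_n,X_p)=0$ for all $n\ge p$. Taking $p'=p$ and $p'=p-1$ shows that both outer terms of the Milnor sequence for $H^{p,q}(X,X_p)$ vanish.
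\end{proof}

\section{Choice of basis}\label{basis}

For a $C_2$-space $X$, let
\[
W^{p,q}=\psi\bigl(H^{p,q}(X)\bigr)\subseteq H^p_{\sing}(X).
\]
Since $\psi(\tau x)=\psi(x)$, we have $W^{p,q-1}\subseteq W^{p,q}$. The next result produces a free basis from this filtration. It makes no reference to cells.

\begin{prop}\label{criterion}
Suppose that
\begin{enumerate}
\item[(1)] $W^{p,q}=0$ for all $q<0$;
\item[(2)] $\bigcup_q W^{p,q}=H^p_{\sing}(X)$ for all $p$; and
\item[(3)] every class of weight $-1$ in $H^{*,*}(X)$ is $\rho$-torsion.
\end{enumerate}
Then $H^{*,*}(X)$ is a free $\Mt$-module, with $\dim_{\F_2}(W^{p,q}/W^{p,q-1})$ generators in bidegree $(p,q)$.
\end{prop}

\begin{proof}
Put $M=H^{*,*}(X)$. For each $(p,q)$, choose elements of $M^{p,q}$ whose images form a basis of $W^{p,q}/W^{p,q-1}$. Call the chosen elements $x_i\in M^{p_i,q_i}$. By (1), every $q_i$ is nonnegative, and
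\begin{equation}\label{adapted}
\{\psi(x_i): p_i=p,\ q_i\le q\}\ \text{ is a basis of }W^{p,q}.
\end{equation}
By (2), the $\psi(x_i)$ together form a basis of $H^*_{\sing}(X)$. Let $F$ be the free $\Mt$-module on generators $e_i$ of bidegree $(p_i,q_i)$, and define $f\colon F\to M$ by $f(e_i)=x_i$. We show that $f$ is an isomorphism.

Take the direct sum of one shifted copy of the forgetful sequence of a point for each $e_i$. Remark \ref{product} gives a commutative diagram with exact rows
\[
\begin{tikzcd}[column sep=1.5em]
F^{p-1,q-1}\arrow[r,"\rho"]\arrow[d,"f"]
& F^{p,q}\arrow[r,"\psi"]\arrow[d,"f"]
& \bigoplus_i H^{p-p_i}_{\sing}(\pt)\arrow[r,"\delta"]\arrow[d,"\cong"]
& F^{p,q-1}\arrow[r,"\rho"]\arrow[d,"f"]
& F^{p+1,q}\arrow[d,"f"]\\
M^{p-1,q-1}\arrow[r,"\rho"]
& M^{p,q}\arrow[r,"\psi"]
& H^p_{\sing}(X)\arrow[r,"\delta"]
& M^{p,q-1}\arrow[r,"\rho"]
& M^{p+1,q}.
\end{tikzcd}
\]
The middle map is an isomorphism because the $\psi(x_i)$ are a basis, and we use it to identify the two middle terms. The image of the upper $\psi$ is spanned by the images of the elements $\tau^{q-q_i}e_i$ with $p_i=p$ and $q_i\le q$. By \eqref{adapted}, it equals $W^{p,q}$. So in both rows the cokernel of the first $\rho$ is $W^{p,q}$, and the kernel of the last $\rho$ is $H^p_{\sing}(X)/W^{p,q}$. Therefore $f$ induces isomorphisms on the kernel and on the cokernel of multiplication by $\rho$.

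Let $f'\colon\rho F\to\rho M$ be the restriction of $f$. The map $f$ carries the short exact sequences
\[
0\to\ker(\rho|_F)\to F\xrightarrow{\rho}\rho F\to0
\qquad\text{and}\qquad
0\to\rho F\to F\to F/\rho F\to0
\]
to their counterparts for $M$. By the snake lemma for the first, $\rho$ induces isomorphisms $\ker f\to\ker f'$ and $\cok f\to\cok f'$. By the snake lemma for the second, the inclusions induce isomorphisms $\ker f'\to\ker f$ and $\cok f'\to\cok f$. Composing, we find that $\rho$ acts bijectively on $\ker f$ and on $\cok f$.

Elements of weight $-1$ in $M$ are $\rho$-torsion by (3). The same holds in $F$, where they lie in bottom cones because $q_i\ge0$. Hence $\ker f$ and $\cok f$ vanish in weight $-1$. Every bidegree differs from one of weight $-1$ by a multiple of $(1,1)$, the bidegree of $\rho$. So $\ker f$ and $\cok f$ vanish in all bidegrees.
\end{proof}

\section{The forgetful map for a representation complex}\label{cells}

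We now check conditions (1) and (2) of Proposition \ref{criterion}. Both checks reduce to the pair $(X_p,X_{p-1})$, and neither needs a finiteness assumption.

\begin{lemma}\label{negative}
If $X$ is a $\Rep(C_2)$-complex and $q<0$, then $W^{p,q}=0$.
\end{lemma}

\begin{proof}
Since $H^p_{\sing}(X)\to H^p_{\sing}(X_p)$ is injective, we may assume $X=X_p$. By Lemma \ref{vanishing}(a), any $x\in H^{p,q}(X_p)$ comes from $H^{p,q}(X_p,X_{p-1})\cong\prod\Mt^{\,0,\,q-b}$. As $q-b<0$, each factor is contained in the bottom cone. Thus $x$ is a multiple of $\rho$, and $\psi(x)=0$.
\end{proof}

\begin{lemma}\label{lifting}
Let $X$ be a $\Rep(C_2)$-complex in which every cell of dimension at least $p$ has fixed-set dimension at least $p-q$. Then $W^{p,q}=H^p_{\sing}(X)$; equivalently, $\rho$ is injective on $H^{p,q-1}(X)$. In particular, $W^{p,p}=H^p_{\sing}(X)$ for every $\Rep(C_2)$-complex.
\end{lemma}

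\begin{proof}
The two conclusions are equivalent by Lemma \ref{les}. The map $H^p_{\sing}(X,X_{p-1})\to H^p_{\sing}(X)$ is onto, so it is enough to prove that $\psi$ is onto in bidegree $(p,q)$ for the pair $(X,X_{p-1})$. That is, we must show that $\rho$ is injective on $H^{p,q-1}(X,X_{p-1})$.

By Lemma \ref{vanishing}(b) we have $H^{p,q-1}(X,X_p)=0$, so the restriction
\[
H^{p,q-1}(X,X_{p-1})\to H^{p,q-1}(X_p,X_{p-1})\cong\prod\Mt^{\,0,\,q-1-b}
\]
is injective. Each $p$-cell has weight $b\le q$ by hypothesis, so $q-1-b\ge-1$. Every factor is therefore contained in the top cone, where $\rho$ is injective.
\end{proof}

\begin{cor}\label{iff}
A $\Rep(C_2)$-complex has free cohomology if and only if all of its classes of weight $-1$ are $\rho$-torsion.
\end{cor}

\begin{proof}
The condition is sufficient by Proposition \ref{criterion} and Lemmas \ref{negative} and \ref{lifting}. Conversely, an element $x$ of a free basis is not a multiple of $\rho$. So $\psi(x)\ne0$, and $x$ has nonnegative weight by Lemma \ref{negative}. Classes of weight $-1$ then lie in sums of bottom cones.
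\end{proof}

\section{Freeness theorem}\label{main}

It remains to show that classes of weight $-1$ are $\rho$-torsion. The reason is that the fixed set has no such classes, while the rest of a finite complex contributes in only finitely many topological dimensions.

\begin{thm}[Freeness theorem]\label{finite}
Let $X$ be a $\Rep(C_2)$-complex that is finite, or merely finite-dimensional. Then $H^{*,*}(X)$ is a free $\Mt$-module.
\end{thm}

\begin{proof}
Say $X=X_n$. The fixed set $X^{C_2}$ is built in finitely many stages from the trivial disks $D(\R^{a,b})^{C_2}=D(\R^{a-b,0})$. Since $\Mt$ is zero in weight $-1$, we get $H^{*,-1}(X^{C_2})=0$. So every class of weight $-1$ on $X$ comes from $H^{*,*}(X,X^{C_2})$.

The filtration of $X$ by the subspaces $X^{C_2}\cup X_a$ has as its quotients wedges of the spaces $S^{a,b}/S^{a-b,0}$. Adding the sign coordinates one at a time filters such a space with quotients ${C_2}_+\wedge S^k$, for $a-b<k\le a$. Because $\tilde H^{p,q}({C_2}_+\wedge S^k)\cong\tilde H^p_{\sing}(S^k)$, it follows that $H^{p,q}(X,X^{C_2})=0$ for $p>n$. Hence every class in $H^{*,*}(X,X^{C_2})$ is $\rho$-torsion, and Corollary \ref{iff} applies.
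\end{proof}

Proposition \ref{criterion} also locates the generators. We illustrate this with the basic example of a Kronholm shift, taken from \cite{HM}.

\begin{example}
The projective plane $X=\mathbb{P}(\R^{3,1})$ has a cell structure with cells in bidegrees $(0,0)$, $(1,0)$ and $(2,2)$. Cohomology in weight zero is the singular cohomology of the orbit space, which here is a disk. So for $p=1,2$ we have $H^{p,0}(X)=0$. This gives $W^{p,0}=0$ and, by Lemma \ref{les}, $W^{p,1}=H^p_{\sing}(X)=\F_2$. The free generators thus lie in bidegrees $(0,0)$, $(1,1)$ and $(2,1)$.
\end{example}

\subsection{Finite type freeness theorem}

For a complex of finite type, we can test whether a class is $\rho$-torsion on a single skeleton.

\begin{thm}\label{finite type}
Let $X$ be a $\Rep(C_2)$-complex of finite type. Then $H^{*,*}(X)$ is a free $\Mt$-module.
\end{thm}

\begin{proof}
Let $x\in H^{r,-1}(X)$. Choose $p\ge\max(r,0)$ so that every cell of dimension at least $p$ has fixed-set dimension at least $r$. Put $q=p-r-1$ and $y=\rho^{p-r}x\in H^{p,q}(X)$. By the proof of Theorem \ref{finite}, the restriction $y|_{X_p}$ is $\rho$-torsion. But Lemma \ref{lifting}, applied to $X_p$ in bidegree $(p+k,q+k+1)$, shows that $\rho$ is injective on $H^{p+k,q+k}(X_p)$ for all $k\ge0$. Hence $y|_{X_p}=0$. Since $H^{p,q}(X,X_p)=0$ by Lemma \ref{vanishing}(b), we get $y=0$. So $x$ is $\rho$-torsion, and Corollary \ref{iff} applies.
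\end{proof}

\begin{remark}
Both theorems hold for reduced cohomology as well. A fixed basepoint splits the forgetful sequence of $X$ into that of a point and a reduced sequence. The reduced summand inherits conditions (1)--(3), and the proof of Proposition \ref{criterion} applies to it unchanged.
\end{remark}

The proof of Theorem \ref{finite type} uses only that the cells of each fixed-set dimension have bounded topological dimension. Some such hypothesis is needed.

\begin{counterexample}
Hogle and May \cite{HM} observed that the cohomology of $\bigvee_{n\ge0}S^{n,n}$ is not free. Let $\gamma_n$ generate $\tilde H^{*,*}(S^{n,n})$. Their class $x=\bigl(\frac{\theta}{\rho^n}\gamma_n\bigr)_{n\ge0}$ has bidegree $(0,-2)$ and is killed by no power of $\rho$. So $\rho x$ is a class of weight $-1$ that is not $\rho$-torsion. By Corollary \ref{iff}, every failure of freeness for a $\Rep(C_2)$-complex is detected in this way.
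\end{counterexample}

\section{Earlier proofs}\label{earlier}

Kronholm \cite{K} and Hogle and May \cite{HM} attach one cell at a time, and change basis to put each differential in a normal form. Hogle and May then invert $\tau$ to exclude the non-free summands allowed by the structure theorem of \cite{CM}, and invert $\rho$ to control the weights. That theorem rests in turn on the self-injectivity of $\Mt$ and the Toda bracket $\langle\tau,\theta,\rho\rangle=1$. For finite type complexes they assemble a basis of an inverse limit from bases for finite subcomplexes.

Dugger, Hazel and May \cite{DHM} split every perfect complex of $\underline{\F_2}$-modules into standard pieces and deduce the finite case. Their paper also contains a short proof of freeness by localization, credited to their referee, and an outline by Wilson of the classification by way of the Tate square. In a related direction, dos Santos, Florentino and Orts \cite{dSFO} use the structure theorem to show that a finite $C_2$-CW complex has free cohomology exactly when it is maximal in the sense of Smith theory, that is, when Borel cohomology surjects onto singular cohomology. Condition (2) of Proposition \ref{criterion} is a form of this surjectivity. Once a decomposition theorem is granted, then, the finite case follows quickly, and most of the work lies in the decomposition theorem. Proposition \ref{criterion} makes that work unnecessary.

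The closest relative of Proposition \ref{criterion} is a lemma of Behrens and Wilson \cite[Lemma 2.8]{BW}. They show that homology classes form a free basis if they give bases for the homology of both the underlying spectrum and the geometric fixed points. We use the same principle, that a map out of a free module can be tested modulo $\rho$ and away from $\rho$. The difference is that their classes must be supplied in advance. Lifting in the least possible weight constructs the classes, and reduces the test on fixed points to condition (3). Finally, the comparison of $X$ with $X^{C_2}$ in Theorem \ref{finite} is the usual argument for the localization theorem; compare \cite[Lemma 4.3]{CM}.

\begin{thebibliography}{99}

\bibitem{AM} S.~Araki and M.~Murayama, \emph{$\tau$-cohomology theories}, Japan. J. Math. (N.S.) \textbf{4} (1978), 363--416.

\bibitem{BW} M.~Behrens and D.~Wilson, \emph{A $C_2$-equivariant analog of Mahowald's Thom spectrum theorem}, Proc. Amer. Math. Soc. \textbf{146} (2018), 5003--5012.

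\bibitem{dSFO} P.~F. dos Santos, C.~Florentino and J.~Orts, \emph{Characterizing maximal varieties via Bredon cohomology}, arXiv:2310.17554.

\bibitem{D} D.~Dugger, \emph{Bigraded cohomology of $\Z/2$-equivariant Grassmannians}, Geom. Topol. \textbf{19} (2015), 113--170.

\bibitem{DHM} D.~Dugger, C.~Hazel and C.~May, \emph{Equivariant $\underline{\Z/\ell}$-modules for the cyclic group $C_2$}, arXiv:2203.05287.

\bibitem{F} K.~K. Ferland, \emph{On the $RO(G)$-graded equivariant ordinary cohomology of generalized $G$-cell complexes for $G=\Z/p$}, Ph.D. thesis, Syracuse University, 1999.

\bibitem{H} E.~Hogle, \emph{$RO(C_2)$-graded cohomology of equivariant Grassmannian manifolds}, arXiv:1806.01537.

\bibitem{HM} E.~Hogle and C.~May, \emph{The freeness theorem for equivariant cohomology of $\Rep(C_2)$-complexes}, Topology Appl. \textbf{285} (2020), 107413.

\bibitem{K} W.~C. Kronholm, \emph{A freeness theorem for $RO(\Z/2)$-graded cohomology}, Topology Appl. \textbf{157} (2010), 902--915.

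\bibitem{L} L.~G. Lewis, Jr., \emph{The $RO(G)$-graded equivariant ordinary cohomology of complex projective spaces with linear $\Z/p$ actions}, in Algebraic topology and transformation groups, Lecture Notes in Math. 1361, Springer, 1988, 53--122.

\bibitem{CM} C.~May, \emph{A structure theorem for $RO(C_2)$-graded Bredon cohomology}, Algebr. Geom. Topol. \textbf{20} (2020), 1691--1728.

\bibitem{M} J.~P. May et al., \emph{Equivariant homotopy and cohomology theory}, CBMS Regional Conference Series in Mathematics 91, Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
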